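\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\um}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

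\begin{document}

\title[Homological dimensions of controlled algebras]{The homological dimensions of continuously controlled algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a non-empty compact metrizable space. Enlarge it to a compact metric space $X=\NN\sqcup E$ in which the non-negative integers are isolated and dense. Given a ring $R$, let $R(E)$ consist of the matrices $(\mathsf{a}_{ij})_{i,j\in\NN}$ over $R$ which have, for each $\eps>0$, only finitely many non-zero entries with $\dist(i,j)>\eps$. Up to isomorphism this ring does not depend on $X$, and it is Morita equivalent to the category of free $R$-modules continuously controlled at $E$, see \cite{CP} and \cite[\S3]{Mu}. For a point we get the ring $\mathrm{RCFM}(R)$ of row-column-finite matrices.

The homological algebra of these rings has been studied for zero-dimensional $E$, because the proper homology of a polyhedron with space of ends $E$ consists of $\Z(E)$-modules \cite{BQ}. Ayala, C\'ardenas, Muro and Quintero \cite{ACMQ} proved that in this case $\Z(E)$ is coherent and its finitely presented modules have projective dimension at most $2$. The value $2$ occurs, and it is responsible for the non-uniqueness of proper Moore spaces \cite{ADMQ}. The coherence of $\mathrm{RCFM}(\Z)$ was also obtained in \cite{CCS}. Over a field $k$, Muro \cite{Mu} showed that finitely presented $\mathrm{RCFM}(k)$-modules have projective dimension at most $1$, as a step in his determination of the representation type of $k(E)$. We know of no such computation for a space of positive dimension, although these are the control spaces used in $K$-theory.

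In this paper we prove a syzygy theorem for all rings $R$ and all spaces $E$. It shows that the weak global dimension of $R(E)$ measures the \emph{cohomological} dimension of $E$. Recall that $\dim_GE$ is the supremum of the integers $q$ such that $\check H^q(A,B;G)\neq0$ for some closed subsets $B\subset A\subset E$.

\begin{thm}\label{table}
For every non-empty compact metrizable space $E$, the weak global dimension of $R(E)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
$R$ & $\wdim R(E)$\\
\hline
a field $k$ & $\dim_kE+1$\\
$\Z$ & $\dim_\Z E+2$\\
an algebra over a field $k$ & $\wdim R+\dim_kE+1$\\
\hline
\end{tabular}
\end{center}
If $E$ is zero-dimensional or a polyhedron, then $\wdim R(E)=\wdim R+\dim E+1$ for every ring $R$.
\end{thm}

By Alexandroff's theorem $\dim_\Z E=\dim E$ when the covering dimension is finite, so the ring $\Z(E)$ then determines $\dim E$. In general the covering dimension gives the wrong answer. If $E$ is the Pontryagin surface at the prime $p$, then $\wdim k(E)$ is $3$ in characteristic $p$ and $2$ in any other characteristic. If $E$ is Dranishnikov's infinite-dimensional compactum of finite integral cohomological dimension, then $\wdim\Z(E)$ is finite. See \cite{Dr} for these spaces.

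Theorem \ref{table} is deduced from a formula in terms of Steenrod homology.

\begin{thm}\label{main}
For every ring $R$ and every non-empty compact metrizable space $E$,
$$\wdim R(E)=1+\sup\left\{q+j\,;\,H_q\bigl(A,B;\Tor^R_j(M,N)\bigr)\neq0\right\},$$
where $B\subset A$ run over the closed subsets of $E$, $M$ over the right $R$-modules and $N$ over the left $R$-modules.
\end{thm}

The global dimension involves one further ingredient, the size of the continuum.

\begin{thm}\label{global}
If $t\in\N$ and $2^{\aleph_0}\geq\aleph_t$, then
$$\gldim R(E)\geq\wdim R(E)+t+1.$$
Equality holds if $\card R\leq2^{\aleph_0}=\aleph_t$.
\end{thm}

For instance, if $k$ is a countable field, the equality $\gldim\mathrm{RCFM}(k)=3$ is equivalent to the continuum hypothesis. We also find out exactly when the finitely presented modules form an abelian subcategory.

\begin{thm}\label{coherent}
The ring $R(E)$ is right coherent if and only if $R$ is right noetherian and $\dim E=0$. In this case the supremum of the projective dimensions of the finitely presented $R(E)$-modules is $\gldim R+1$.
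\end{thm}

The bounds of \cite{ACMQ} and \cite{Mu} are special cases. They cannot be extended literally to higher dimensions. We show in the Appendix that ZFC proves no finite bound for the projective dimension of finitely presented $\Z([0,1])$-modules, whereas all flat dimensions over this ring are at most $3$.

The two inequalities in Theorem \ref{main} have different proofs. For the lower bound we identify the Steenrod homology of a closed pair with a $\Tor$ group over $R(E)$. The complex which computes this group is a version of Steenrod's complex of regular chains \cite{St}. Related resolutions are used in coarse geometry by Margolis \cite{Ma}, and the shift by one is familiar from the Bestvina--Mess formula \cite{BM}.

The upper bound concerns arbitrary modules and is the main part of the work. As in Ranicki--Weiss \cite{RW}, we regard controlled complexes as diagrams over posets of simplices. The dimension of these posets cannot be bounded in terms of $\dim_kE$. We get around this by coarsening the two variables of $\Tor$ in two different ways, so that only the homology of closed pairs remains. An infinite cycle is then cut into finite cycles of shrinking size, which are filled in one at a time.

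Sections \ref{alg} and \ref{towers} contain preliminaries. The lower bound is proved in Section \ref{lower}, and the upper bound in Sections \ref{posets} and \ref{upper}. Theorems \ref{global} and \ref{coherent} are proved in Sections \ref{secglobal} and \ref{seccoh}.

\subsection{Notation and conventions}
Rings are associative, unital and non-zero, and $\N=\{1,2,\dots\}$. Modules and global dimensions are right ones unless otherwise stated. Transposition gives $R(E)^{op}\simeq R^{op}(E)$, so each result has a left-hand version. Chain complexes are non-negatively graded, except for homotopy limits, and all differentials are called $d$.

The ring $R(E)$ depends only on the topology of $X$, and we choose a metric with $\diam X\leq1$. We write $A[\eps]$ for the closed $\eps$-neighborhood of $A$ in $X$, with $\emptyset[\eps]=\emptyset$.

\section{Controlled modules and complexes}\label{alg}

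A \emph{cell} is a non-empty finite subset $s\subset X$. Its \emph{size} is
$$|s|=\max\bigl(\diam s,\ \max_{x\in s}\dist(x,E)\bigr).$$
Cells contained in $\NN$ have positive size. An indexed family of cells is \emph{null} if, for each $\eps>0$, almost all its members have size at most $\eps$.

A \emph{free controlled module} is a free right $R$-module with a basis and a \emph{height function} $\alpha$ from the basis to $\NN$ with finite fibers. An \emph{entry} of an $R$-linear map $\varphi$ between such modules is a pair $(y,b)$ of basis elements such that $y$ appears in $\varphi(b)$. Its \emph{length} is $\dist(\alpha y,\alpha b)$. We call $\varphi$ \emph{controlled} if, for each $\eps>0$, almost all its entries have length at most $\eps$. Equivalently, the cells
\begin{equation}\label{columns}
\{\alpha b\}\cup\{\alpha y\,;\,y\text{ appears in }\varphi(b)\}
\end{equation}
form a null family. Since the points of $\NN$ are isolated, a controlled map has finite rows: each $y$ appears in only finitely many $\varphi(b)$. We obtain an additive category $\M$.

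The object $R\langle\NN\rangle$ with $\alpha$ the identity has endomorphism ring $R(E)$. Every object is a retract of it, as one sees by moving the heights to pairwise distinct points through distances tending to zero. Hence right (resp.\ left) $R(E)$-modules are the same as contravariant (resp.\ covariant) additive functors from $\M$ to abelian groups, compare \cite[\S\S2--3]{Mu}. The objects $P$ of $\M$ become finitely generated projective modules, they include the finitely generated free ones, and $P\otimes_{R(E)}\um N=\um N(P)$.

A \emph{controlled complex} $P$ is a bounded chain complex in $\M$. The \emph{carrier} $s(b)$ of a basis element is defined by induction on the degree,
$$s(b)=\{\alpha b\}\cup\bigcup\{s(b')\,;\,b'\text{ appears in }db\}.$$
The carriers form a null family. Indeed, by induction and the finiteness of rows, almost all $b$ lie within $\eps$ of $E$ and only have entries $(b',b)$ of length at most $\eps$ with $|s(b')|\leq\eps$. For these $|s(b)|\leq4\eps$.

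An \emph{augmentation} of $P$ is a morphism $\pi\colon P_0\to\um M$ of $R(E)$-modules with $\pi d=0$. Lifting it to a projective resolution of $\um M$ we get homomorphisms
$$\pi_*\colon H_i\um N(P)\longrightarrow\Tor_i^{R(E)}(\um M,\um N),$$
natural with respect to chain maps preserving the augmentations.

\begin{lem}\label{represent}
Every element of $\Tor_i^{R(E)}(\um M,\um N)$ is in the image of $\pi_*$ for some augmented controlled complex concentrated in degrees $0,\dots,i$.
\end{lem}

\begin{proof}
Take a free $R(E)$-resolution of $\um M$. A cycle involves finitely many basis elements. These and the basis elements occurring in their iterated boundaries span the required complex.
\end{proof}

\section{A review on towers and Steenrod homology}\label{towers}

A \emph{tower} is an inverse system $T(\delta)$, $0<\delta\leq1$, with bonding maps $T(\delta)\to T(\eps)$ for $\delta\leq\eps$. A tower of abelian groups is \emph{pro-zero} if for each $\eps$ one of these maps vanishes. We work in the abelian category of pro-groups, where $\lim$ is left exact. A Mittag-Leffler tower with trivial limit is pro-zero. Emmanouil \cite{Em} proved that $T$ is Mittag-Leffler if and only if ${\lim}^1T^{(\N)}=0$, where $T^{(\N)}$ is the sum of countably many copies of $T$.

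For a tower $K$ of chain complexes, $\holim K$ is the homotopy fiber of the map $1-\mathrm{shift}$ on $\prod_mK(1/m)$. There are exact sequences
\begin{equation}\label{milnor}
0\to{\lim}^1H_{i+1}K\to H_i\holim K\to\lim H_iK\to0.
\end{equation}
In particular, pro-isomorphisms in homology induce isomorphisms on $H_*\holim$.

The Vietoris complex $V_\delta A$ of $A\subset X$ has as simplices the cells in $A$ of diameter at most $\delta$. For a closed pair $(A,B)$ and a chain complex $\Lambda$ of abelian groups we put
$$H_i(A,B;\Lambda)=H_i\holim\bigl(C_*(V_\delta A,V_\delta B)\otimes\Lambda\bigr).$$
For a group $\Lambda=G$ this is Steenrod homology, see \cite{St,Mi,EH}. It agrees with singular homology on polyhedral pairs, and there are universal coefficient sequences
\begin{equation}\label{uct}
0\to\Ext(\check H^{q+1}(A,B;\Z),G)\to H_q(A,B;G)\to\Hom(\check H^q(A,B;\Z),G)\to0.
\end{equation}
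If $G$ is a vector space over a field $k$, then
\begin{equation}\label{uctk}
H_q(A,B;G)\simeq\Hom_k(\check H^q(A,B;k),G).
\end{equation}
A complex of abelian groups is quasi-isomorphic to its homology, so
\begin{equation}\label{split}
H_i(A,B;\Lambda)\simeq\bigoplus_{q+j=i}H_q(A,B;H_j\Lambda).
\end{equation}
The towers $H_i(V_\delta A,V_\delta B;\Lambda)$ decompose in the same way. We shall use $\Lambda=L\otimes_RN$ with $L$ a free resolution of $M$, so that $H_j\Lambda=\Tor^R_j(M,N)$.

Given $n\geq1$, consider the following condition on $R$ and $E$:
\begin{equation}\tag{$\mathrm V_n$}
H_q(A,B;\Tor_j^R(M,N))=0\quad\text{for all }A,B,M,N\text{ and }q+j\geq n.
\end{equation}
Taking $A$ to be a point and $B=\emptyset$, we see that it implies $\wdim R<n$.

We say that a graded tower $T_*$ is \emph{$n$-short} if $T_i$ is pro-zero for $i>n$ and $\lim T_n=0$. In a long exact sequence
$$\cdots\to T''_{i+1}\to T'_i\to T_i\to T''_i\to\cdots$$
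the tower $T_*$ is $n$-short provided $T'_*$ and $T''_*$ are. In degree $n$ this holds because $0\to T'_n\to T_n\to T''_n$ is then an exact sequence of pro-groups.

\begin{lem}\label{short}
If $(\mathrm V_n)$ holds, then $H_*(V_\delta A,V_\delta B;L\otimes_RN)$ is $n$-short for all closed pairs in $E$ and all $M$, $N$.
\end{lem}

\begin{proof}
Let $T=H_q(V_\delta A,V_\delta B;\Tor_j^R(M,N))$. We may assume $j<n$. If $q+j\geq n$, then $\lim T=0$ by (\ref{milnor}). If $q+j>n$, the same sequence, applied to $M^{(\N)}$, gives ${\lim}^1T^{(\N)}=0$. Then $T$ is Mittag-Leffler, and hence pro-zero.
\end{proof}

\section{Steenrod homology as a $\Tor$ group}\label{lower}

As in \cite[\S4]{Mu}, a right $R$-module $M$ defines a right $R(E)$-module $\mathfrak iM$ by $\mathfrak iM(P)=\Hom_R(P,M)$.

Let $N$ be a left $R$-module and $A\subset E$ a closed set. We define $\um N_A(P)$ as the group of possibly infinite sums $\sum_bb\otimes n_b$ over the basis of $P$ such that, for each $\eps>0$, almost all $b$ with $n_b\neq0$ have height in $A[\eps]$. Controlled maps have finite rows and columns and preserve this condition, so $\um N_A$ is a left $R(E)$-module. For $B\subset A$ closed we put $\um N_{A,B}=\um N_A/\um N_B$. This functor vanishes on objects with finite basis.

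\begin{thm}\label{tor}
There are isomorphisms $(i\geq0)$
$$\Tor_{i+1}^{R(E)}(\mathfrak iM,\um N_{A,B})\simeq\bigoplus_{q+j=i}H_q(A,B;\Tor_j^R(M,N)).$$
\end{thm}

\begin{proof}
For $S\subset\NN$ let $C(S)$ be the oriented chain complex of the full simplex on $S$. Let $L\to M$ be a free resolution, $\Lambda=L\otimes_RN$ and $J=C(\NN)\otimes L$. A basis element $y$ of $J$ consists of a cell $s(y)\subset\NN$ and a basis element of $L$. We give it the height $\min s(y)$.

Consider the bounded subcomplexes $Y\subset J$ spanned by basis elements whose cells form a null family. They are controlled complexes, and they are directed by inclusion. Any null family of basis elements of a given degree lies in one of them, since passing to boundaries does not increase sizes. Thus $\Phi=\colim_YY$, computed in $R(E)$-modules, is a complex of flat modules. The group $\Phi_i(P)$ consists of the linear maps $f\colon P\to J_i$ for which the cells
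$$S_b=\{\alpha b\}\cup\bigcup\{s(y)\,;\,y\text{ appears in }f(b)\}$$
form a null family. Each $C(S_b)\otimes L$ is a resolution of $M$. So if $f$ is a cycle in the augmented complex, we can write each $f(b)$ as a boundary without enlarging $S_b$. Likewise any map $P\to M$ lifts, with $S_b=\{\alpha b\}$. Therefore $\Phi$ is a flat resolution of $\mathfrak iM$.

It follows that the $\Tor$ groups in question are the homology of $D(A)/D(B)$, where $D(A)=\colim_Y\um N_A(Y)$. Put $V'_\delta A=V_\delta(\NN\cap A[\delta])$. A chain in $D(A)$ is a sum $\sum_yy\otimes n_y$ such that, for each $\delta$, almost all its non-zero terms have $s(y)\in V'_\delta A$. No cell lies in $V'_\delta A$ for all $\delta$, so
$$D(A)=\lim_\delta\bigl(C(\NN)/C_*(V'_\delta A)\bigr)\otimes\Lambda.$$
This tower has surjective bonding maps. With $K(\delta)=C_*(V'_\delta A,V'_\delta B)\otimes\Lambda$ we get an exact sequence
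$$0\to\lim K\to D(B)\to D(A)\to{\lim}^1K\to0.$$
The middle map is an inclusion. Hence $1-\mathrm{shift}$ is injective on $\prod_mK(1/m)$ with cokernel $D(A)/D(B)$, and
$$H_{i+1}(D(A)/D(B))\simeq H_i\holim K.$$

Finally, the inclusions $V'_\delta A\subset V_\delta(A[\delta])\supset V_\delta A$ induce pro-isomorphisms in homology with any coefficients. To see this, choose maps $A[\delta]\to\NN$ and $A[\delta]\to A$ which move points by at most $\delta$ and fix the points already in the target. They define simplicial maps from $V_\delta(A[\delta])$ to $V'_{3\delta}A$ and $V_{3\delta}A$. These extend the bonding maps and are contiguous to the inclusion into $V_{3\delta}(A[3\delta])$. The same holds for $B$. By the five lemma $H_i\holim K\simeq H_i(A,B;\Lambda)$, and we conclude by (\ref{split}).
\end{proof}

\section{Diagrams over posets of small cells}\label{posets}

Let $Q$ be a poset. A \emph{diagram} is a covariant functor from $Q$ to right $R$-modules, and a \emph{codiagram} is a contravariant functor to left $R$-modules. Given generators $y$ with positions $s(y)\in Q$, the \emph{free} diagram $Z$ takes $s$ to the free module on the $y$ with $s(y)\leq s$. Its tensor product with a codiagram is $Z\otimes_QG=\bigoplus_yG(s(y))$. Free resolutions define groups $\Tor^Q_*(F,G)$. They have long exact sequences in both variables and are natural for inclusions of posets.

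Let $Q_\delta$ be the poset of cells of size at most $\delta$, ordered by inclusion. Given closed subsets $K_1,\dots,K_r$ of $X$, we record the location of a cell in two ways,
$$\mu(s)=\{i\,;\,s\cap K_i\neq\emptyset\},\qquad\kappa(s)=\{i\,;\,s\subset K_i\}.$$
The map $\mu$ preserves inclusions and $\kappa$ reverses them.

\begin{prop}\label{key}
Assume $(\mathrm V_n)$. Let $F$ and $G$ be covariant functors from the poset of subsets of $\{1,\dots,r\}$ to right and left $R$-modules, respectively. Then the graded tower $\Tor_*^{Q_\delta}(F\mu,G\kappa)$ is $n$-short.
\end{prop}

The proof rests on the following lemma. Call an inclusion of towers of simplicial complexes a \emph{pro-equivalence} if it induces pro-isomorphisms in homology with coefficients in any complex $\Lambda$. For $A\subset E$ closed, let $U_\delta(A)$ be the order complex of $\{s\in Q_\delta\,;\,s\subset A\}$. It is the barycentric subdivision of $V_\delta A$.

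\begin{lem}\label{retract}
Let $C_0,\dots,C_l\subset X$ be closed, $A=E\cap C_0\cap\dots\cap C_l$, and let $W_\delta$ be the order complex of the cells in $Q_\delta$ which lie in $C_0$ and meet each of $C_1,\dots,C_l$. Then $U_\delta(A)\subset W_\delta$ is a pro-equivalence.
\end{lem}

\begin{proof}
Fix $\eps>0$. By compactness there is $\delta\leq\eps/3$ such that all cells defining $W_\delta$ lie in $A[\eps/3]$. If $A$ is empty, so is $W_\delta$. Otherwise let $\rho\colon X\to A$ choose a nearest point. The cell $s\cup\rho(s)$ is a vertex of $W_\eps$ whenever $s$ is a vertex of $W_\delta$. The relations
$$s\subset s\cup\rho(s)\supset\rho(s)$$
between order-preserving maps show that $W_\delta\subset W_\eps$ is homotopic to $\rho\colon W_\delta\to U_\eps(A)\subset W_\eps$. On $U_\delta(A)$ the map $\rho$ is the bonding map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both functors have finite filtrations whose quotients are concentrated at single subsets. Since $n$-short towers are closed under extensions, we may assume that $F$ has only one non-zero value $F(\sigma)=M$, and that $G$ has only one non-zero value $G(\tau)=N$.

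Take the normalized bar resolution of the functor on $Q_\delta$ with value $\Z$ on $\mu^{-1}(\sigma)$ and $0$ elsewhere. Its generators are the chains $s_0<\dots<s_p$ with $\mu(s_0)=\sigma$, placed at $s_p$. Tensoring it with a free resolution $L$ of $M$ gives a free resolution of $F\mu$. The tensor product with $G\kappa$ retains the chains with $\kappa(s_p)=\tau$. Therefore
\begin{equation}\label{bar}
\Tor_*^{Q_\delta}(F\mu,G\kappa)=H_*(W_\delta(\sigma,\tau),W'_\delta;L\otimes_RN).
\end{equation}
Here $W_\delta(\sigma,\tau)$ is the order complex of $\{s\in Q_\delta\,;\,\mu(s)\supset\sigma,\ \kappa(s)\supset\tau\}$, and $W'_\delta$ is the union of the $W_\delta(j)$ over the pairs $j=(\sigma',\tau')$ strictly larger than $(\sigma,\tau)$.

Define closed subsets of $E$ by
$$A=E\cap\bigcap_{i\in\sigma\cup\tau}K_i,\qquad A_j=E\cap\bigcap_{i\in\sigma'\cup\tau'}K_i,\qquad B=\bigcup_jA_j.$$
By Lemma \ref{retract}, $U_\delta(A)\subset W_\delta(\sigma,\tau)$ is a pro-equivalence. So is the inclusion of any intersection of the $U_\delta(A_j)$ into the corresponding intersection of the $W_\delta(j)$. Induction with Mayer--Vietoris sequences shows that
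$$U'_\delta=\bigcup_jU_\delta(A_j)\subset W'_\delta$$
is a pro-equivalence.

Repeat this argument, replacing $W_\delta(j)$ with the order complex of the cells in $Q_\delta$ which lie in $B$ and meet $A_j$. These complexes cover $U_\delta(B)$, because the smallest cell of a chain meets some $A_j$. Hence $U'_\delta\subset U_\delta(B)$ is a pro-equivalence too. The inclusions
$$(W_\delta(\sigma,\tau),W'_\delta)\supset(U_\delta(A),U'_\delta)\subset(U_\delta(A),U_\delta(B))$$
now identify (\ref{bar}), as a graded pro-group, with $H_*(V_\delta A,V_\delta B;L\otimes_RN)$. This is $n$-short by Lemma \ref{short}.
\end{proof}

\section{The weak dimension of $R(E)$}\label{upper}

The main result of this section is the following upper bound.

\begin{thm}\label{bound}
If $(\mathrm V_n)$ holds, then $\wdim R(E)\leq n$.
\end{thm}

It will follow from two lemmas. We assume $(\mathrm V_n)$ and fix a controlled complex $P$ concentrated in degrees $0,\dots,n+1$.

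Let $\Pi$ be the directed poset of pairs $(s,\eps)$ with $0<\eps\leq1$ and $s\in Q_\eps$, with the product order. Let $P(s,\eps)\subset P$ be the subcomplex of $R$-modules spanned by the $b$ with $s(b)\subset s[\eps]$, and put
$$F(s,\eps)=H_0P(s,\eps).$$
Choose a free resolution $Z\to F$ over $\Pi$, and denote the position of a generator $y$ by $(s(y),\eps(y))$. For fixed $\eps$, the generators with $\eps(y)\leq\eps$ give a free resolution $Z(-,\eps)$ of $F(-,\eps)$ over $Q_\eps$. We also write $Z$ for the union of the $Z(s,\eps)$. Since $P(s,1)=P$, this union is a free resolution of the $R$-module $P_0/dP_1$.

By induction on the degree we choose an $R$-linear chain map $\varphi\colon P\to Z$ with
\begin{equation}\label{phi}
\varphi(b)\in Z(s(b),|s(b)|),
\end{equation}
such that in degree $0$ the element $\varphi(b)$ lifts the class of $b$ in $F(s(b),|s(b)|)$. The induction works because $\varphi(db)$ is a cycle in the augmented complex $Z(s(b),|s(b)|)$.

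We say that a basis element $b$ of $P$ is \emph{$\eps$-near} a cell $s$ if some point of $s(b)$ is within $\eps$ of every point of $s$. Let $P^j(s,\eps)$ be the left module of linear forms $P_j\to R$ supported on finitely many basis elements, all of them $\eps$-near $s$. Composition with $d$ takes $P^j(s,\eps)$ to $P^{j+1}(s,\eps)$. The modules
$$G(s,\eps)=P^{n+1}(s,\eps)/P^n(s,\eps)d$$
are contravariant in $s$ and covariant in $\eps$. We get a graded tower
$$T_*(\eps)=\Tor_*^{Q_\eps}(F(-,\eps),G(-,\eps)).$$

It has a concrete description. Let $\Hom^\eps(P_j,Z_i)$ be the group of linear maps with finitely many entries $(y,b)$, each having $\eps(y)\leq\eps$ and $b$ $\eps$-near $s(y)$. Then $T_*(\eps)$ is the homology of
\begin{equation}\label{concrete}
\Hom^\eps(P_{n+1},Z_*)/\Hom^\eps(P_n,Z_*)d,
\end{equation}
with differential induced by that of $Z$ and bonding maps induced by inclusions.

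\begin{lem}\label{Tshort}
The graded tower $T_*$ is $n$-short, and $T_{n+1}(1)=0$.
\end{lem}

\begin{proof}
Fix $\eps$. Choose closed sets $K_1,\dots,K_r$ of diameter at most $\eps/2$ whose interiors cover $X$. For $\sigma\subset\{1,\dots,r\}$ let $O_\sigma=\bigcup_{i\in\sigma}K_i[\eps/2]$. Define $F'(\sigma)$ as we defined $F$, using the $b$ with $s(b)\subset O_\sigma$. Define $G'(\sigma)$ as we defined $G$, using the $b$ with $s(b)\cap O_\sigma\neq\emptyset$. Both are covariant in $\sigma$.

Let $\delta\leq\eps/2$ be so small that each $s\in Q_\delta$ lies in some $K_i$. For such $s$ we have $s[\delta]\subset O_{\mu(s)}\subset s[\eps]$ and
$$b\text{ is $\delta$-near }s\ \Longrightarrow\ s(b)\cap O_{\kappa(s)}\neq\emptyset\ \Longrightarrow\ b\text{ is $\eps$-near }s.$$
Hence the bonding map factors, compatibly with $\delta$, as
$$T_*(\delta)\to\Tor_*^{Q_\delta}(F'\mu,G'\kappa)\to T_*(\eps).$$
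The middle tower is $n$-short by Proposition \ref{key}. So in each degree above $n$ the composite vanishes for small $\delta$, and every element of $\lim T_n$ has trivial component in $T_n(\eps)$. This proves the first claim.

The codiagram $G(-,1)$ is constant, so $T_{n+1}(1)$ is a group of the form $\Tor^R_{n+1}$. It vanishes since $\wdim R<n$.
\end{proof}

A basis element $b$ which is $\eps$-near a cell of $Q_\eps$ satisfies $\dist(s(b),E)\leq2\eps$. Thus a given $b$ is killed by all maps in $\Hom^\eps$ once $\eps$ is small enough. In particular, a series of maps in $\Hom^{\eta_m}$ with $\eta_m\to0$ is a finite sum on each basis element.

\begin{lem}\label{cut}
There are a sequence $\eta_m\to0$ and maps $c_m\in\Hom^{\eta_m}(P_{n+1},Z_{n+2})$ and $e_m\in\Hom^{\eta_m}(P_n,Z_{n+1})$ whose sums $c$ and $e$ satisfy $\varphi_{n+1}=dc+ed$.
\end{lem}

\begin{proof}
For $m\in\N$ let $p_m$ be the coordinate projection of $Z$ onto the span of the generators with $\eps(y)>1/m$. Its kernel is a subcomplex, so $p_md=p_mdp_m$. Moreover $p_1=0$.

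By (\ref{phi}), $p_m\varphi$ has finitely many entries, since the carriers form a null family. Every entry $(y,b)$ of $\varphi$ or of $dp_m\varphi$ satisfies $s(y)\subset s(b)$, so $b$ is $\eps(y)$-near $s(y)$. It follows that $(p_{m+1}-p_m)\varphi_j\in\Hom^{1/m}(P_j,Z_j)$, and that
$$t^j_m=dp_m\varphi_j-p_m\varphi_{j-1}d=(1-p_m)dp_m\varphi_j$$
belongs to $\Hom^{1/m}(P_j,Z_{j-1})$. We have
\begin{align*}
dt^{n+1}_m&=-t^n_md,\\
t^{n+1}_{m+1}-t^{n+1}_m&=d(p_{m+1}-p_m)\varphi_{n+1}-(p_{m+1}-p_m)\varphi_nd.
\end{align*}
By (\ref{concrete}), the first equation says that $t^{n+1}_m$ defines a class in $T_n(1/m)$. The second says that these classes form an element of $\lim T_n$, which is zero. So we can write
$$t^{n+1}_m=du_m+v_md,\qquad u_m\in\Hom^{1/m}(P_{n+1},Z_{n+1}),\quad v_m\in\Hom^{1/m}(P_n,Z_n),$$
with $u_1=0$ and $v_1=0$. Put
$$a_m=(p_{m+1}-p_m)\varphi_{n+1}-u_{m+1}+u_m\in\Hom^{1/m}(P_{n+1},Z_{n+1}).$$
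The partial sums of $\sum_ma_m$ are $p_{m+1}\varphi_{n+1}-u_{m+1}$, so $\sum_ma_m=\varphi_{n+1}$. Furthermore
$$da_m=\bigl((p_{m+1}-p_m)\varphi_n+v_{m+1}-v_m\bigr)d,$$
so $a_m$ defines a class in $T_{n+1}(1/m)$.

By Lemma \ref{Tshort} there are $\eta_m\in[1/m,1]$ tending to $0$ such that $T_{n+1}(1/m)\to T_{n+1}(\eta_m)$ vanishes. Hence $a_m=dc_m+e_md$ with $c_m$ and $e_m$ as in the statement. Now sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{represent} it suffices to show that $\pi_*$ vanishes on $H_{n+1}\um N(P)$ for each augmentation $\pi\colon P_0\to\um M$ and each left module $\um N$.

Take the generators of $Z$ which appear in the values of $\varphi$, the $c_m$ and the $e_m$. Let $Y\subset Z$ be the smallest subcomplex spanned by generators which contains them. For each $\eps>0$, only finitely many generators of $Y$ have $\eps(y)>\eps$. Choose a height $\alpha y\in\NN$ within $\eps(y)$ of a point of $s(y)$. Then $\dist(\alpha y,E)\leq2\eps(y)$, so $\alpha$ has finite fibers.

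For a generator $y$ of $Y_0$, let $g_0(y)\in P_0(s(y),\eps(y))$ represent its image in $F(s(y),\eps(y))$. If $y$ is a generator of $Y_1$, then $g_0(dy)$ represents zero in $F(s(y),\eps(y))$. So $g_0(dy)=dg_1(y)$ for some $g_1(y)\in P_1(s(y),\eps(y))$. In the same way, for $b$ in the basis of $P_0$ we have $g_0\varphi(b)-b=dw(b)$ with $w(b)\in P_1(s(b),|s(b)|)$.

The lengths of the entries in the column of $y$ or $b$ are bounded as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
map & bound\\
\hline
$d\colon Y\to Y$, $g_0$, $g_1$ & $3\eps(y)$\\
$\varphi$, $w$ & $2|s(b)|$\\
$c_m$, $e_m$ & $2\eta_m+|s(b)|$\\
\hline
\end{tabular}
\end{center}
Thus $Y$ is a controlled complex, and $g_0$, $g_1$, $\varphi$ and $w$ are controlled. So are $c$ and $e$: an entry of length greater than $\eps$ comes either from one of the finitely many $m$ with $\eta_m>\eps/4$, or from one of the finitely many columns with $|s(b)|>\eps/2$.

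The equations
$$g_0d=dg_1,\qquad g_0\varphi_0=1+dw,\qquad\varphi_{n+1}=dc+ed$$
therefore hold in $\M$. By the first, $\pi g_0$ is an augmentation of $Y$. By the second, $\pi g_0\varphi_0=\pi$, so $\pi_*$ factors through $H_{n+1}\um N(\varphi)$. By the third, this map is zero.
\end{proof}

Theorem \ref{main} follows at once from Theorems \ref{tor} and \ref{bound}.

\begin{proof}[Proof of Theorem \ref{table}]
If $R$ is a $k$-algebra, the groups $\Tor^R_j(M,N)$ are $k$-vector spaces. By (\ref{uctk}) the supremum in Theorem \ref{main} is $\wdim R+\dim_kE$. This includes the case $R=k$.

For any $R$, the supremum is at most $\wdim R+\dim_\Z E$ by (\ref{uct}). For $R=\Z$ equality holds, because $\Tor_1^\Z(\Q/\Z,\Q/\Z)=\Q/\Z$ and
$$H_q(A,B;\Q/\Z)=\Hom(\check H^q(A,B;\Z),\Q/\Z).$$

If $E$ is zero-dimensional or a polyhedron, it contains a cube $A$ of dimension $q=\dim E\geq\dim_\Z E$. Since $H_q(A,\partial A;G)=G$ for all $G$, the supremum is $\wdim R+q$.
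\end{proof}

\section{The global dimension of $R(E)$}\label{secglobal}

Osofsky \cite{Os1}, extending a theorem of Jensen, proved that $\gldim\leq\wdim+\,t+1$ for any ring whose right ideals are generated by at most $\aleph_t$ elements. This applies to $R(E)$ when $\card R\leq2^{\aleph_0}=\aleph_t$, so only the lower bound in Theorem \ref{global} remains to be proved.

We combine Theorem \ref{tor} with independent families of idempotents, a device taken from \cite{Os2}. We also use Kuratowski's free set theorem \cite{Ku}: if $\card S\geq\aleph_t$ and $\Psi$ assigns a finite subset of $S$ to each $t$-element subset, then there is a $(t+1)$-element subset $T$ with $\beta\notin\Psi(T-\{\beta\})$ for all $\beta\in T$.

Call a controlled complex \emph{$n$-essential} if $\pi_*$ is non-zero in degree $n$ for some augmentation $\pi$ and some left module $\um N$.

\begin{lem}\label{copies}
If $n=\wdim R(E)$ is finite, there are $n$-essential complexes $P^m$ $(m\in\N)$ whose direct sum as complexes of $R$-modules, with the given bases and heights, is a controlled complex.
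\end{lem}

\begin{proof}
By Theorems \ref{main} and \ref{tor} and Lemma \ref{represent}, some complex $P'$ is $n$-essential with $\um N=\um N_{A,B}$. Let $P^m\subset P'$ be the subcomplex spanned by the $b$ with $|s(b)|\leq1/m$. Only finitely many basis elements are removed, so $\um N(P^m)=\um N(P')$ and $P^m$ is $n$-essential. The carriers of all the $P^m$ together form a null family, hence their sum is controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We may assume that $n=\wdim R(E)$ is finite. Suppose that $\gldim R(E)\leq n+t$. Let $P$ be the sum in Lemma \ref{copies}.

Since $\aleph_t\leq2^{\aleph_0}$, there is an independent family $(I_\beta)_{\beta\in S}$ of subsets of $\N$ with $\card S=\aleph_t$. This means that $\bigcap_{\beta\in T}I_\beta-\bigcup_{\gamma\in T'}I_\gamma$ is non-empty for all disjoint finite $T,T'\subset S$. Let $f_\beta$ be the projection of $P$ onto the sum of the $P^m$ with $m\in I_\beta$, and write $f_T=\prod_{\beta\in T}f_\beta$. These controlled chain maps define an action on $P$ of the commutative ring
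$$\Gamma=\Z[f_\beta\,;\,\beta\in S]/(f_\beta^2-f_\beta).$$

From now on we work with $R(E)$-modules. Kill the homology of $P$ in positive degrees by successively adding free $R(E)\otimes\Gamma$-modules. Since $\Gamma$ is a free abelian group, we get a projective resolution $Z\supset P$ of $H_0P$ with an action of $\Gamma$.

Order $S$ totally. For a module $\um G$ with a $\Gamma$-action consider the Koszul complex
$$K_j(\um G)=\bigoplus_{\card T=j}(f_T\um G)[T],\qquad\partial(x[T])=\sum_{\beta\in T}\pm\,x[T-\{\beta\}].$$
It is exact in positive degrees. Indeed, for finite $S$ the module splits into summands on which each $f_\beta$ is $0$ or $1$, where the claim is clear, and the general case is a filtered colimit. The functors $K_j$ are exact and preserve $R(E)$-projectivity. So the total complex of $K(Z)$ is a projective resolution of an $R(E)$-module.

Let $\theta\colon Z_n\to\um G=Z_n/dZ_{n+1}$ be the projection, and let $\um H=\partial K_{t+1}(\um G)\subset K_t(\um G)$. The map $\partial K_{t+1}(\theta)\colon K_{t+1}(Z_n)\to\um H$, extended by zero on the other summands, is a cocycle of degree $n+t+1$. By assumption it is a coboundary. Hence
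\begin{equation}\label{cobound}
\partial K_{t+1}(\theta)=h\partial+h'K_{t+1}(d)
\end{equation}
for some morphisms $h\colon K_t(Z_n)\to\um H$ and $h'\colon K_{t+1}(Z_{n-1})\to\um H$. These need not commute with $\Gamma$.

For a $t$-element set $U$ define $h_U\colon P_n\to\um H$ by $h_U(x)=h(f_Ux[U])$. As $P_n$ is finitely generated, there is a finite set $\Psi(U)\subset S$ such that $h_U$ lands in the image under $\partial$ of the summands $[T]$ with $T\subset\Psi(U)$. The components $h_{U,U'}\colon P_n\to f_{U'}\um G$ of $h_U$ then have the following properties:
\begin{enumerate}
\item $h_{U,U'}=0$ unless $U'\subset\Psi(U)$;
\item the image of $h_{U,U}$ lies in $\sum_{\gamma\in\Psi(U)-U}f_\gamma\um G$.
\end{enumerate}

Let $T$ be given by Kuratowski's theorem. Fix $\beta\in T$ and put $U=T-\{\beta\}$. Evaluate (\ref{cobound}) on $f_Tx[T]$ with $x\in P_n$, and take the component at $[U]$. For $\gamma\in U$ the term $h_{T-\{\gamma\},U}$ vanishes by (1), since $\gamma\notin\Psi(T-\{\gamma\})$. We are left with
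$$\theta f_T=h_{U,U}f_T+gd\quad\text{on }P_n,$$
for some $g\colon P_{n-1}\to\um G$. The set $T'=\Psi(U)-U$ is disjoint from $T$, and $f'=\prod_{\gamma\in T'}(1-f_\gamma)$ kills the image of $h_{U,U}$ by (2). Therefore $\theta f'f_T=f'gd$ on $P_n$.

By independence, $f'f_T$ is the identity on some $P^m$. Lift $f'g$ to $Z_n$ and use the projectivity of $P^m_n$. We find that the inclusion $P^m_n\subset Z_n$ has the form $dc+ed$. So $H_n\um N(P^m)\to\Tor_n^{R(E)}(H_0P,\um N)$ vanishes for all $\um N$. But $P^m$ is a retract of $P$, so each of its augmentations factors through $H_0P$. This contradicts the fact that $P^m$ is $n$-essential.
\end{proof}

\section{Coherence of $R(E)$}\label{seccoh}

The ring $R(E)$ is right coherent exactly when every morphism $\varphi\colon P_1\to P_0$ in $\M$ has a \emph{weak kernel}. This is a morphism $\psi\colon P_2\to P_1$ in $\M$ with $\varphi\psi=0$, through which every controlled $\chi$ with $\varphi\chi=0$ factors in $\M$. Taking the source of $\chi$ of rank one, we see that $P_2\to P_1\to P_0$ must then be an exact sequence of $R$-modules. Theorem \ref{coherent} is a consequence of the next three lemmas.

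\begin{lem}\label{coh1}
If $R$ is right noetherian and $\dim E=0$, then $R(E)$ is right coherent.
\end{lem}

\begin{proof}
The space $X$ is totally disconnected, so we may take the metric to be an ultrametric. By a \emph{ball of level $m$} we mean a closed ball of radius $1/m$ which meets $E$. Balls of different levels are regarded as different. They form a tree with root $X$. A ball $U$ has finitely many children $U_i$, which are open, closed and disjoint, and which cover $U$ apart from a finite subset of $\NN$.

Let $\varphi\colon P_1\to P_0$ be controlled. Let $q_U$ be the projection onto the span of the basis elements with height in $U$, and consider the $R$-module $K(U)=\Ker\varphi\cap q_UP_1$. The map
$$x\longmapsto\Bigl(x-\sum_iq_{U_i}x,\ \bigl((\varphi q_{U_i}-q_{U_i}\varphi)x\bigr)_i\Bigr)$$
on $K(U)$ has kernel $\bigoplus_iK(U_i)$. It takes values in a finitely generated module, because the commutators have finitely many entries. As $R$ is noetherian, there is a finite set $\Sigma(U)\subset K(U)$ generating $K(U)$ modulo $\bigoplus_iK(U_i)$.

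Each $K(U)$ is countably generated. Arrange generating sets of all of them in a single sequence $x_1,x_2,\dots$, inserting zeros so that $x_l$ belongs to a ball $U$ of level at most $l$. Modulo the span of the sets $\Sigma(U')$, where $U'$ is $U$ or a descendant of $U$, the element $x_l$ is a sum of elements of the $K(U')$ with $U'\subset U$ of level $l$. Add each summand to the corresponding $\Sigma(U')$. Every set gains at most one element. Now each $K(U)$ is generated by the sets attached to $U$ and its descendants.

Let $P_2$ be free on the disjoint union of the $\Sigma(U)$, where the elements of $\Sigma(U)$ have heights in $U\cap\NN$. A cell inside a ball of level $m$ has size at most $1/m$. Hence $P_2$ and the obvious map $\psi\colon P_2\to P_1$ are controlled.

Suppose that $\chi$ is controlled and $\varphi\chi=0$. For each basis element $b$ of its source, let $m$ be the largest integer such that the cell (\ref{columns}) of $\chi$ at $b$ has size at most $1/m$. This cell lies in a ball $U$ of level $m$, so $\chi(b)\in K(U)$. Lift $\chi(b)$ to $P_2$ using only basis elements with heights in $U$. Each $m$ arises from finitely many $b$, so the lift is controlled.
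\end{proof}

\begin{lem}\label{coh2}
If $R(E)$ is right coherent, then $R$ is right noetherian.
\end{lem}

\begin{proof}
It is enough to show that any right ideal $I=\sum_{i\geq0}r_iR$ is finitely generated. Choose a sequence $(x_i)_{i\geq0}$ in $\NN$ converging to a point of $E$. Let $P_0$ have basis elements $e_i$ of height $x_i$. Let $P_1$ have basis elements $b_i,c_i$ of height $x_i$, and one more basis element $a$. Define
$$\varphi(a)=e_0,\qquad\varphi(b_i)=e_{i+1}-e_i,\qquad\varphi(c_i)=e_ir_i.$$
The coefficients of $a$ in the elements of $\Ker\varphi$ form exactly the ideal $I$. Hence $I$ is generated by the row of $a$ in a weak kernel, and this row is finite.
\end{proof}

\begin{lem}\label{coh3}
If $\dim E>0$, there is a morphism $\varphi$ in $\M$ whose kernel, as an $R(E)$-module, is the directed union of free controlled modules $P_f$ indexed by the functions $f\colon\N\to\N$. Here $P_f$ has basis $\{\gamma_{jm}\,;\,m\leq f(j)\}$, and the transition maps are the inclusions of bases. In particular $R(E)$ is not right coherent.
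\end{lem}

\begin{proof}
The space $E$ contains a continuum with more than one point, and therefore a sequence of such continua $C_j$ with diameters tending to zero. For $j,m\in\N$, connectedness provides a finite sequence of points in $\NN\cap C_j[1/(j+m)]$ with steps of length at most $1/(j+m)$, whose ends are at least $\frac12\diam C_j$ apart. We regard it as the sequence of heights of the vertices of a path graph.

Let $P_1$ be free on the vertices of the disjoint union of these graphs, and $P_0$ on the edges. The height of an edge is that of its first vertex. The simplicial coboundary $\varphi\colon P_1\to P_0$ is controlled. Its kernel as an $R$-module is free on the elements $\gamma_{jm}$, the sums of the vertices of the individual paths. Give $\gamma_{jm}$ the height of the first vertex of its path. Since $\diam C_j\to0$, each inclusion $P_f\subset P_1$ is controlled.

Let $\chi$ be controlled with $\varphi\chi=0$. A column of $\chi$ which involves $\gamma_{jm}$ has a cell (\ref{columns}) of diameter at least $\frac12\diam C_j$. So for each $j$ only finitely many $\gamma_{jm}$ are involved in $\chi$. Thus $\chi$ factors through some $P_f$. The factorization is controlled, being given by some of the rows of $\chi$.

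No $P_f$ contains all the others, so the kernel is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coherent}]
The criterion is given by Lemmas \ref{coh1}, \ref{coh2} and \ref{coh3}. Over a right coherent ring, the weak global dimension is the supremum of the projective dimensions of the finitely presented modules. By Theorem \ref{table} it equals $\wdim R+1$, and $\wdim R=\gldim R$ for $R$ right noetherian.
\end{proof}

\begin{cor}
The ring $R(E)$ is right semihereditary if and only if $R$ is semisimple and $\dim E=0$.
\end{cor}

\appendix
\section{Some undecidable $\Ext$ groups}

Muro \cite[Appendix A]{Mu} computed the extension groups of all finitely presented $\mathrm{RCFM}(k)$-modules. In positive dimension such computations run into set theory. Let $\mathbf A$ be the inverse system of Marde\v si\'c and Prasolov. It consists of the groups
$$\mathbf A_f=\bigoplus_{j\in\N}\ \bigoplus_{m\leq f(j)}\Z\qquad(f\colon\N\to\N),$$
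with the projections as bonding maps. The following facts are known:
\begin{itemize}
\item the continuum hypothesis implies ${\lim}^1\mathbf A\neq0$ \cite{MP};
\item ${\lim}^1\mathbf A=0$ is relatively consistent with ZFC \cite{DSV,BHL};
\item for each $i\geq1$, ${\lim}^i\mathbf A\neq0$ is relatively consistent with ZFC \cite{VV}.
\end{itemize}

\begin{prop}
If $\dim E>0$, there are finitely presented $\Z(E)$-modules $\um E$ and $\um A$ with
$$\Ext^{i+2}_{\Z(E)}(\um E,\um A)\simeq{\lim}^i\mathbf A\qquad(i\geq1).$$
\end{prop}

\begin{proof}
Let $\um E=\Coker\varphi$ for the morphism in Lemma \ref{coh3}, and let $\um A$ be free controlled of rank one. Controlled maps to $\um A$ are the finitely supported linear forms, so $\Hom(P_f,\um A)=\mathbf A_f$. For a directed system of projective modules one has $\Ext^i(\colim P_f,-)\simeq{\lim}^i\Hom(P_f,-)$, see \cite[\S4]{Je}. Hence, by dimension shifting,
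\[\Ext^{i+2}(\um E,\um A)\simeq\Ext^i(\Ker\varphi,\um A)\simeq{\lim}^i\mathbf A.\qedhere\]
\end{proof}

For $E=[0,1]$ the matrix $\varphi$ can be written down explicitly. The vanishing of $\Ext^3(\um E,\um A)$ is then independent of ZFC. Moreover, if ZFC is consistent, it proves no specific finite bound for the projective dimension of $\um E$. By Theorem \ref{table} the flat dimension of $\um E$ is at most $3$.

\end{document}
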